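\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frl}{{\mathfrak l}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frgl}{{\mathfrak{gl}}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\frso}{{\mathfrak{so}}}
\newcommand{\frsp}{{\mathfrak{sp}}}
\newcommand{\frpsl}{{\mathfrak{psl}}}
\newcommand{\subo}{_{\bar 0}}
\newcommand{\subuno}{_{\bar 1}}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
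\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Simple algebraic Lie superalgebras]{Simple algebraic Lie superalgebras with nonreductive automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The simple Lie superalgebras that come from smooth algebraic supergroups and have a nonreductive automorphism group are classified, over any algebraically closed field of characteristic not $2$. They are $W(n)$, $S(n)$, $\tilde S(n)$ and $H(n)$. Thus the nonclassical half of Kac's classification holds without change in every odd characteristic, including $3$ and $5$, where the classical half fails. The proof determines the irreducible linear groups with a nonzero second skew prolongation. The only modular exception is $\Spin_7$ in characteristic $3$, and it corresponds to an entry of the Supermagic Square.
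\end{abstract}

\maketitle

\section*{Introduction}

Kac's classification \cite{Kac} of the finite dimensional simple Lie superalgebras in characteristic $0$ has two halves:
\begin{enumerate}
\item[(i)] the classical superalgebras, whose even part is reductive;
\item[(ii)] the superalgebras of Cartan type $W(n)$, $S(n)$, $\tilde S(n)$, $H(n)$, which consist of derivations of a Grassmann algebra.
\end{enumerate}

In positive characteristic there are many more simple objects (see \cite{Leites}), and already among Lie algebras there are some that come from no algebraic group. The direct counterpart of Kac's theorem concerns those that do. Let $\Aut(L)^\circ$ be the identity component of the group of even automorphisms of $L$, with its reduced structure. A simple Lie superalgebra $L$ will be called \emph{algebraic} if
\[
\ad L\subo\subseteq \Lie\bigl(\Aut(L)^\circ\bigr).
\]
This is automatic in characteristic $0$. In any characteristic, the algebraic simple Lie superalgebras are exactly the nonabelian composition factors of the Lie superalgebras of smooth affine algebraic supergroups (Corollary \ref{co:supergroups}).

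The first half of Kac's list is incomplete in characteristics $3$ and $5$. The Supermagic Square of Cunha and Elduque \cite{CE} and the classification of Bouarroudj, Grozman and Leites \cite{BGL} contain further examples. Elduque's models \cite{EldModular,EldModels} of $\mathfrak{el}(5;3)$, $\mathfrak{el}(5;5)$ and $\mathfrak{br}(2;5)$ build them from reductive groups and their modules. It is natural to ask whether the second half has exceptions too. Supergroups of Cartan type were constructed by Gavarini \cite{Gavarini}. The study of almost simple supergroups in odd characteristic was begun by Bouarroudj and Zubkov \cite{BZ}, and \cite{Zubkov} deals with small reductive even parts. We know of no earlier classification in the nonreductive case.

We prove that the second half has no exceptions.

\begin{theorem*}
Let $L$ be an algebraic simple Lie superalgebra over an algebraically closed field of characteristic not $2$. Then $\Aut(L)^\circ$ fails to be reductive if and only if $L$ is isomorphic to one of
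\[
W(n)\ (n\geq 3),\quad S(n)\ (n\geq 4),\quad \tilde S(n)\ (n\geq 4\text{ even}),\quad H(n)\ (n\geq 5).
\]
\end{theorem*}

In particular, an algebraic simple Lie superalgebra with no counterpart in characteristic $0$ has a reductive automorphism group. The superalgebras with reductive automorphism group are not classified here. The proof also gives a statement in which no group is assumed to act: a simple restricted Lie superalgebra whose even part is the Lie algebra of a nonreductive connected linear algebraic group belongs to the list above (Corollary \ref{co:restricted}).

Following Kac, we filter $L$ by means of a subalgebra that contains $L\subo$. Kac then determines the irreducible linear Lie algebras with a nonzero \emph{first} skew prolongation (see also \cite{Galaev}), with the help of representation theory in characteristic $0$. We use only the \emph{second} prolongation. It produces an operator whose image lies in the tangent spaces at two general points of the highest weight orbit, and this is restrictive enough in every odd characteristic. Such intersections of tangent spaces are familiar from the theory of secant varieties \cite{Zak}, and the resulting conditions on weights resemble those used for holonomy groups in \cite{MS}.

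\medskip

In \S 1 we recall the superalgebras of Cartan type and their transitive subalgebras. The irreducible linear groups with a nonzero second prolongation are found in \S 2. Two of them, $\SO_4$ and $\Spin_7$, lead to entries of the Supermagic Square, and these are examined in \S 3. A recognition theorem is proved in \S 4, and the classification is deduced from it in \S 5.

\medskip

The ground field $k$ is algebraically closed of characteristic $p\neq 2$, and $p=0$ is allowed. Lie superalgebras and their modules are finite dimensional, and $[x,[x,x]]=0$ is required for odd $x$. Algebraic groups are linear and smooth. Roots and weights are written as in \cite{Bourbaki}. Note that a simple Lie superalgebra with $L\subuno\neq 0$ satisfies $L\subo=[L\subuno,L\subuno]$.

\bigskip

\section{The Lie superalgebras of Cartan type}

The material in this section is standard in characteristic $0$ \cite{Kac}. We give arguments that are valid for any $p\neq 2$.

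Let $V$ be a vector space with basis $\partial_1,\dots,\partial_n$ and dual basis $\xi_1,\dots,\xi_n$. Let $\Lambda$ be the Grassmann algebra on $V^*$, with maximal ideal $\frm$ and monomials $\xi_I$, $I\subseteq\{1,\dots,n\}$. Its Lie superalgebra of derivations is
\[
W(n)=\bigoplus_{j=-1}^{n-1}W_j,\qquad W_j=\Lambda^{j+1}V^*\otimes V.
\]
Here $W_j$ has parity $j$, $W_{-1}=V$ and $W_0=\frgl(V)$. We also regard the elements of $W_j$ as alternating maps $V^{j+1}\to V$. The bracket with an element of $V$ is then a contraction, up to sign. Put $W^j=\bigoplus_{i\geq j}W_i$.

The divergence $\dv\bigl(\sum f_i\partial_i\bigr)=\sum(-1)^{f_i}\partial_if_i$ satisfies
\begin{equation}\label{eq:div}
\dv[X,Y]=X(\dv Y)-(-1)^{XY}Y(\dv X).
\end{equation}
Its image is spanned by the monomials other than $\xi_1\cdots\xi_n$. Its kernel $S(n)=\bigoplus_{j\leq n-2}S_j$ is spanned by the elements
\begin{equation}\label{eq:Sspan}
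\xi_I\partial_c\quad(c\notin I),\qquad \xi_I(\xi_c\partial_c-\xi_d\partial_d)=[\xi_c\partial_d,\xi_I\xi_d\partial_c]\quad(c\neq d,\ c,d\notin I).
\end{equation}
For an even $f\in 1+\frm$, the annihilator of the volume form $f\,\vol$ is $S(f)=\{X:\dv(fX)=0\}$. It has the same dimension as $S(n)$. For even $n$ one sets $\tilde S(n)=S(1+\xi_1\cdots\xi_n)$.

Let $\Omega=\Lambda[d\xi_1,\dots,d\xi_n]$ be the de Rham complex. The $d\xi_i$ commute with each other, and we give them odd parity, so that $d$ preserves parity. The complex $\Omega$ is a tensor product of $n$ complexes, each with basis $(d\xi)^m$, $\xi(d\xi)^m$ ($m\geq 0$) and differential $\xi(d\xi)^m\mapsto(d\xi)^{m+1}$. Hence the Poincar\'e lemma holds in every characteristic.

It follows that the annihilator $\tilde H(n)$ of $\omega_0=\sum(d\xi_i)^2$ consists of the derivations $\sum(\partial_iF)\partial_i$, $F\in\Lambda$. We identify it with $\Lambda/k$, with bracket $\{F,F'\}=\pm\sum\partial_iF\,\partial_iF'$. Its component of degree $j$ is $\Lambda^{j+2}V^*$. Let $H(n)$ be the span of the monomials of degree less than $n$. It contains $[\tilde H(n),\tilde H(n)]$, because $\partial_iF\,\partial_iF'$ does not involve $\xi_i$.

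We will be concerned with the list
\begin{equation}\label{eq:list}
W(n)\ (n\geq 3),\quad S(n)\ (n\geq 4),\quad \tilde S(n)\ (n\geq 4\text{ even}),\quad H(n)\ (n\geq 5).
\end{equation}

A subalgebra $L$ of $W(n)$ is \emph{transitive} if $L+W^0=W(n)$. It is filtered by $L^j=L\cap W^j$, and $\gr L=\bigoplus\frl_j$ is a graded subalgebra of $W(n)$ with $\frl_{-1}=V$.

\begin{lemma}\label{le:realization}
Let $L$ be a Lie superalgebra, $K$ an $L\subo$-submodule of $L\subuno$, and $V=L\subuno/K$. There is a homomorphism $L\to W(n)$, $n=\dim V$, with transitive image, such that $L\subo\oplus K$ is the preimage of $W^0$. The induced map $L\subo\to W_0=\frgl(V)$ is the natural action.
\end{lemma}
\begin{proof}
This is the usual coinduced realization \cite{Blattner,Kac}. The subspace $L^0=L\subo\oplus K$ is a subalgebra, and $L$ acts by derivations on the supercommutative algebra $\Hom_{U(L^0)}(U(L),k)$. Since $L/L^0$ is purely odd, the Poincar\'e--Birkhoff--Witt theorem shows that this algebra is a Grassmann algebra on $V^*$, with the stated properties.
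\end{proof}

\begin{lemma}\label{le:forms}
Let $L$ be a transitive subalgebra of $W(n)$.
\begin{enumerate}
\item[(i)] If $\frl_0\subseteq\frsl(V)$, then an automorphism of $\Lambda$ takes $L$ into $S(n)$ or $\tilde S(n)$.
\item[(ii)] If $\frl_0\subseteq\frso(V,b)$ for a nondegenerate symmetric bilinear form $b$, then an automorphism of $\Lambda$ takes $L$ into $\tilde H(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be $\Lambda\,\vol$ or $\Omega^r$. It is a free $\Lambda$-module, and $L^0$ acts on the fibre $M/\frm M$ through $\frl_0$. Consider the natural homomorphism of $L$-modules
\[
M\longrightarrow\Hom_{U(L^0)}\bigl(U(L),M/\frm M\bigr).
\]
Its kernel is a submodule contained in $\frm M$. By transitivity, a nonzero element of positive $\frm$-adic order is sent by some element of $L$ to an element of smaller order. So the kernel is zero. Both sides have the same dimension, and therefore the map $M^L\to(M/\frm M)^{L^0}$ on invariants is bijective.

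(i) We obtain an invariant form $f\,\vol$ with $f\in 1+\frm$ even. For even $j\geq 2$ and $X\in W_j$, the automorphism $\xi_i\mapsto\xi_i+X(\xi_i)$ changes $f$ by $\dv X$ plus terms of higher degree. As $\dv W_j=\Lambda^jV^*$ for $j<n$, we may reach $f=1+c\,\xi_1\cdots\xi_n$, with $c=0$ if $n$ is odd. After rescaling $\xi_1$ and the form, $c$ is $0$ or $1$.

(ii) We obtain an even invariant $\omega\in\Omega^2$ with value $b$ at the origin. The form $d\omega$ is even and invariant, while the fibre of $\Omega^3$ is odd. Hence $d\omega=0$. In an orthonormal basis, $\omega=\omega_0+\omega_j+\cdots$, where $\omega_j$ has coefficients of even degree $j\geq 2$. By the Poincar\'e lemma $\omega_j=\sum d\theta_i\,d\xi_i$ with $\theta_i\in\Lambda^{j+1}V^*$. The automorphism $\xi_i\mapsto\xi_i-\frac12\theta_i$ removes $\omega_j$ and otherwise changes only terms of higher degree. After finitely many steps $\omega=\omega_0$.
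\end{proof}

\begin{proposition}\label{pr:cartan}
The Lie superalgebras in \eqref{eq:list} are simple and algebraic, and their automorphism groups are not reductive.
\end{proposition}
\begin{proof}
Let $L$ be one of them. Then $\gr L$ is $W(n)$, $S(n)$ or $H(n)$. Let $t$ be its top degree. The spanning sets above show that $[V,\frl_{j+1}]=\frl_j$ for $j<t$ and that $[\frl_0,\frl_t]=\frl_t$. If $J$ is a nonzero ideal of $L$, then repeated brackets with $V$ show that $\gr J$ meets $V$. Since $V$ is irreducible for $\frl_0$, it follows that $\gr J=\gr L$. So $L$ is simple.

The group of even automorphisms of $\Lambda$ is open in $\Hom(V^*,\Lambda\subuno)$, and its Lie algebra is $W(n)\subo$. It acts on the space of closed even $2$-forms. It also acts on the affine space of the forms $g\,\vol$, with $g$ even, that have the same Berezin integral as $f\,\vol$. The differentials of the orbit maps at $\omega_0$ and at $f\,\vol$ are onto, by the Poincar\'e lemma and by the description of the image of $\dv$. So the stabilizers are smooth, with Lie algebras $\tilde H(n)\subo$ and $S(f)\subo$. They normalize $H(n)=[\tilde H(n),\tilde H(n)]$ and $S(f)$, respectively. Thus $L$ is algebraic.

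Let $G=\Aut(L)^\circ$, and let $N$ be the largest ideal of $L\subo$ that acts nilpotently on $L$. It contains $L\subo\cap W^2\neq 0$. So $\ad N$ is a nonzero $G$-submodule of $\Lie(G)$ made of nilpotent operators. If $G$ were reductive, this submodule would contain a nonzero element of the Lie algebra of a maximal torus, or a root vector $e_\alpha$ and hence $[e_\alpha,e_{-\alpha}]\neq 0$. These elements are semisimple, a contradiction.
\end{proof}

\bigskip

\section{Skew prolongations of irreducible linear groups}

For a subspace $\frg$ of $\frgl(V)$ and $j\geq 1$, the $j$th \emph{skew prolongation} is
\[
\frg^{(j)}=\{\varphi\in W_j:\ \varphi(x_1,\dots,x_j,\cdot)\in\frg\ \text{ for all }x_1,\dots,x_j\in V\}.
\]
A transitive subalgebra of $W(n)$ satisfies $\frl_j\subseteq\frl_0^{(j)}$.

\begin{lemma}\label{le:bilinear}
Let $b$ be a nondegenerate bilinear form on $V$.
\begin{enumerate}
\item[(i)] If $b$ is alternating, then $\bigl(\frsp(V,b)\oplus k1\bigr)^{(2)}=0$.
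\item[(ii)] Let $b$ be symmetric, and let $\frs$ be a subspace of $\frso(V,b)=\Lambda^2V^*$, with annihilator $\frs^\perp\subseteq\Lambda^2V$. For $j\geq 1$, the space $(\frs\oplus k1)^{(j)}$ equals $\frs^{(j)}$, and it is dual to the component $R_{j+2}$ of the graded algebra $R=\Lambda V/(\frs^\perp)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $c(x,y)$ be the scalar component of $\varphi(x,y,\cdot)$, so that
\[
b(\varphi(x,y,z),w)+b(z,\varphi(x,y,w))=2c(x,y)b(z,w).
\]
Taking $z=y$ and $w=x$ gives $c(x,y)b(y,x)=0$, so $c=0$. Now $b(\varphi(x,y,z),w)$ is skew in $y,z$ and symmetric in $z,w$. Hence it vanishes.

(ii) Let $c(x_1,\dots,x_j)$ be the scalar component of $\varphi(x_1,\dots,x_j,\cdot)$. This operator kills $x_1$, so $c(x_1,\dots,x_j)b(x_1,x_1)=0$ and $c=0$. Therefore $b(\varphi(x_1,\dots,x_{j+1}),x_{j+2})$ is an alternating form. Its $j$-fold contractions lie in $\frs$ if and only if it vanishes on $\frs^\perp\wedge\Lambda^jV$.
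\end{proof}

For the rest of this section, $G$ is a connected closed subgroup of $\GL(V)$ that acts irreducibly, $\frg=\Lie(G)$, and we assume that $\frg^{(2)}\neq 0$. Then $\dim V\geq 3$, the group $G$ is reductive, and $G\subseteq k^\times G'$, where $G'\neq 1$ is the derived group.

Fix a maximal torus $T$ and a set of positive roots in the root system $\Phi$. Let $v_+$ and $v_-$ be highest and lowest weight vectors of $V$, with weights $\lambda$ and $\lambda'$. On $T\cap G'$ we have $\lambda-\lambda'=\lambda+\lambda^*$, where $\lambda^*$ is the highest weight of $V^*$. The conjugates of $\lambda$ under the Weyl group will be called \emph{extremal}.

The next lemma is the key to the classification.

\begin{lemma}\label{le:key}
There is a $\varphi\in\frg^{(2)}$ such that $A=\varphi(v_+,v_-,\cdot)$ is nonzero and is either a root vector or an element of $\Lie(T)$. This operator kills $v_\pm$ and satisfies
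\[
AV\subseteq\frg v_+\cap\frg v_-.
\]
In particular, $\lambda-d$ and $d-\lambda'$ lie in $\Phi\cup\{0\}$ for every weight $d$ of $AV$.
\end{lemma}
\begin{proof}
The translates of $v_+\otimes v_-$ under the negative unipotent subgroup span $V\otimes v_-$. So $v_+\otimes v_-$ generates the $G$-module $V\otimes V$. As $\frg^{(2)}$ is a nonzero $G$-module, the operators $\varphi(v_+,v_-,\cdot)$ cannot all be zero. We may take $\varphi$ to be a weight vector, and then $A$ is a weight vector in $\frg$. Finally, $\varphi$ is alternating, so $Av_\pm=0$ and
\[
Az=\varphi(v_-,z,\cdot)\,v_+=\varphi(z,v_+,\cdot)\,v_-
\]
for any $z\in V$.
\end{proof}

\begin{lemma}\label{le:cases}
Either $G'$ is $\SL(V)$, $\Sp(V)$ or $\SO(V)$, or $\lambda-\lambda'$ is not a root and one of the following holds, up to diagram automorphisms:
\begin{enumerate}
\item[(a)] $V=V_1\otimes V_2$, where $V_1,V_2$ are the natural modules of two special linear or symplectic factors of $G'$, and $\dim V_2\geq 3$;
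\item[(b)] $\Phi$ is irreducible with highest root $\theta$ and $\lambda-\lambda'=2\theta$, and either $\lambda=\theta$, or $\Phi$ has type $A$ and $\lambda=2\omega_1$;
\item[(c)] $(\Phi,\lambda)$ is $(A_{m-1},\omega_2)$ with $m\geq 5$, $(C_m,\omega_2)$ with $m\geq 3$, $(B_4,\omega_4)$, $(D_5,\omega_5)$, $(F_4,\omega_4)$ or $(E_6,\omega_1)$;
\item[(d)] $(\Phi,\lambda)$ is $(G_2,\omega_1)$ or $(B_3,\omega_3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{le:key}, $\lambda+\lambda^*$ is a root or a sum of two roots. Its component on each simple factor of $G'$ is nonzero.

If $\lambda+\lambda^*$ is a root, then it is a dominant root that is not a fundamental weight. So it is the highest root in type $A$ or $C$, and $G'$ is $\SL(V)$ or $\Sp(V)$.

Suppose now that $\lambda+\lambda^*=\beta+\gamma$ is not a root. If $\Phi$ is reducible, it has two components, and the previous paragraph applies to each. This gives (a), or $\SO_4$ when both modules have dimension $2$.

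Let $\Phi$ be irreducible. We have $2\langle\lambda,\theta^\vee\rangle=\langle\beta+\gamma,\theta^\vee\rangle\leq 4$, with equality only for $\beta=\gamma=\theta$. The equation $\lambda+\lambda^*=2\theta$ gives (b). Otherwise $\langle\lambda,\theta^\vee\rangle=1$. Then $\lambda$ is a fundamental weight in type $A$ or $C$, a natural or spin weight in type $B$ or $D$, or $(\Phi,\lambda)$ is one of $(E_6,\omega_1)$, $(E_7,\omega_7)$, $(F_4,\omega_4)$, $(G_2,\omega_1)$.

In $E_7$, with roots of square length $2$, we have $(\omega_7,2\omega_7)=3$ and $(\omega_7,\beta+\gamma)\leq 2$. So this case does not occur. In the classical types, the absolute values of the coordinates of $\beta+\gamma$ in the $\eps_i$ add up to at most $4$. This leaves $\omega_2$ in types $A$ and $C$, the natural orthogonal modules, and the spin modules of $B_3$, $B_4$, $D_4$ and $D_5$. The pairs $(A_3,\omega_2)$ and $(C_2,\omega_2)$ and the half-spin modules of $D_4$ give $G'=\SO(V)$.
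\end{proof}

\begin{lemma}\label{le:exclusion}
Cases \textup{(a)}, \textup{(b)} and \textup{(c)} do not occur.
\end{lemma}
\begin{proof}
Take $A$ as in Lemma \ref{le:key}. Since $\lambda-\lambda'$ is not a root, the weights of $AV$ lie in the set
\[
\Sigma=\{d:\ \lambda-d\in\Phi\ \text{ and }\ d-\lambda'\in\Phi\}.
\]

In case (a), let $a_1,\dots,a_r$ and $c_1,\dots,c_s$ be weight bases of $V_1$ and $V_2$, from highest to lowest. Then $AV$ lies in the span of $a_1\otimes c_s$ and $a_r\otimes c_1$. Write $A=A_1\otimes 1+1\otimes A_2$. As $s\geq 3$, the coefficient of $c_2$ in $A(a\otimes c_2)$ vanishes for all $a\in V_1$. So $A_1$ is a scalar, and $AV=V_1\otimes V_2'$ for a subspace $V_2'$ of $V_2$. This forces $A=0$, a contradiction.

In the other cases we use the following condition, where $s_\alpha$ is the reflection in $\alpha$:
\begin{equation}\label{eq:star}
\parbox{0.82\textwidth}{for each root $\alpha$ there is an extremal weight $d$ such that $\langle d,\alpha^\vee\rangle\neq 0$ in $k$ and neither $d$ nor $s_\alpha d$ lies in $\Sigma$.}
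\end{equation}
This condition leads to a contradiction. Replacing $d$ by $s_\alpha d$ if necessary, let $m=\langle d,\alpha^\vee\rangle>0$. A vector $v$ of weight $d$ satisfies $e_\alpha e_{-\alpha}v=mv$, so $d$ is a weight of $e_\alpha V$. Hence $A$ is not a root vector. If $A\in\Lie(T)$, then $d$ and $s_\alpha d=d-m\alpha$ vanish on $A$. Thus all roots vanish on $A$, and $A$ is a scalar. But $Av_+=0$, so $A=0$.

It remains to check \eqref{eq:star}.

\begin{itemize}
\item In case (b), $\Sigma=\{\lambda-\theta\}$ contains no extremal weight. For each $\alpha$ there is an extremal $d$ with $\langle d,\alpha^\vee\rangle=2$, except for the short roots of $G_2$, where the value is $3$. So only $G_2$ with $p=3$ and $\lambda=\theta$ is left. There the representation factors through the special isogeny \cite{Steinberg}. The short root vectors then act as zero, which contradicts $\frg\subseteq\frgl(V)$.

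\item For $(A_{m-1},\omega_2)$, $\Sigma=\{\eps_a+\eps_b: a\leq 2,\ b\geq m-1\}$. Given $\alpha=\eps_i-\eps_j$, we take $d=\eps_i+\eps_l$ with $l\neq i,j$, so that $s_\alpha d=\eps_j+\eps_l$. If possible, choose $l$ in $\{3,\dots,m-2\}$. Otherwise one of $i,j$, say $i$, lies in this set, and we choose $l$ with $\eps_j+\eps_l\notin\Sigma$.

\item For $(C_m,\omega_2)$, $\Sigma=\{0,\pm(\eps_1-\eps_2)\}$. Given $\alpha=\pm 2\eps_i$, take $d=\eps_i+\eps_l$ with $l\neq i$ and $\{i,l\}\neq\{1,2\}$. Given $\alpha=\pm\eps_i\pm\eps_j$, take $d=\eps_i\pm\eps_l$ with $l\neq i,j$. At most one of $\{i,l\}$ and $\{j,l\}$ equals $\{1,2\}$, so one of the two signs works.

\item For $(B_4,\omega_4)$, the weights are $\frac12(\pm\eps_1\pm\dots\pm\eps_4)$, and $\Sigma$ consists of those with two minus signs. For short $\alpha$ take $d=\lambda$. For long $\alpha$ take a weight that is not orthogonal to $\alpha$ and has an odd number of minus signs.

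\item For $(D_5,\omega_5)$, $\lambda'=\frac12(-\eps_1-\dots-\eps_4+\eps_5)$. The set $\Sigma$ consists of the weights with exactly two minus signs, both among the first four. If $\alpha$ does not involve $\eps_5$, take a weight that is not orthogonal to $\alpha$ and has last coordinate $-\frac12$. For $\alpha=\pm(\eps_i+\eps_5)$ take $d=\lambda$, and for $\alpha=\pm(\eps_i-\eps_5)$ take $d=\lambda'$.

\item For $(F_4,\omega_4)$, $\lambda=\eps_1$ and $\Sigma=\{0,\pm\eps_2,\pm\eps_3,\pm\eps_4\}$. If $\alpha$ has half-integral coordinates, take $d=\alpha$. Otherwise take any $d=\frac12(\pm\eps_1\pm\dots\pm\eps_4)$ that is not orthogonal to $\alpha$.

\item For $(E_6,\omega_1)$, identify the weights with the $27$ lines on a cubic surface. Two weights differ by a root if and only if the lines are skew. The lines $\lambda$ and $\lambda'$ meet. If $\ell$ is the third line in their plane, then the lines in $\Sigma$ are different from $\ell$ and meet it. The reflection $s_\alpha$ exchanges the lines $a_i$ and $b_i$ of a double six. In Schl\"afli's notation, we may assume that $\ell$ is $a_1$, $b_1$ or $c_{12}$. Take $d=a_1$ in the first two cases and $d=a_3$ in the third.\qedhere
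\end{itemize}
\end{proof}

\begin{lemma}\label{le:G2B3}
In case \textup{(d)}, $\Phi$ has type $B_3$ and $p=3$. Moreover, $\frg^{(2)}$ is spanned by a $G'$-invariant element, $\dim\frg^{(1)}\leq 8$, and $\frg^{(j)}=0$ for $j\geq 3$.
\end{lemma}
\begin{proof}
The module $V$ is orthogonal, of dimension $7$ or $8$, and its weights have multiplicity one. Let $v_d$ be a vector of weight $d$. We apply Lemma \ref{le:bilinear}(ii) to $\frs=\Lie(G')$.

For a short root $\alpha$, the $\alpha$-weight space of $\Lambda^2V$ is spanned by two monomials. A short root vector has rank $4$ on $V$, so as a $2$-form it is not decomposable. Hence $\frs^\perp$ contains a linear combination of the two monomials with both coefficients nonzero. That is, each of them is a nonzero multiple of the other in $R$.

In type $G_2$ the nonzero weights form a hexagon. The relation just found links $v_0v_d$ and $v_{d'}v_{d''}$, where $d'$ and $d''$ are the neighbours of $d$. Therefore $v_0v_dv_{d'}=0$ and $v_{d'}v_dv_{d''}=0$ in $R$. A nonzero monomial of degree $4$ must then consist of $v_0$ and three alternate vertices, or of two pairs of opposite vertices. So $R_4$ has only the weight zero.

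In type $B_3$ the weights form a cube, and the relation links the two diagonals of a face. So a monomial vanishes in $R$ if it contains three vertices of one face. We draw three conclusions.
\begin{itemize}
\item $R_j=0$ for $j\geq 5$.
\item A nonzero monomial of degree $4$ has two vertices on each face, so it has weight zero. It is one of the two inscribed tetrahedra or one of the six diagonal rectangles. Each rectangle is linked to both tetrahedra, so $\dim R_4\leq 1$.
\item A nonzero monomial of degree $3$ has a vertex $d$ of the cube as its weight. It is either the product over the three neighbours of $d$, or $v_dv_ev_{-e}$ for a neighbour $e$ of $d$. The latter is linked to the former, so $\dim R_3\leq 8$.
\end{itemize}

In both types $\frg^{(2)}=R_4^*$ has only the weight zero, so $G'$ acts trivially on it. The operator $A$ of Lemma \ref{le:key} is thus a nonzero element of $\frs$ of weight zero. It is fixed by the root subgroups of the roots orthogonal to $\lambda$, since these fix $v_+$ and $v_-$. So these roots vanish on $A$, and so does $\lambda$. Together they span a sublattice of the weight lattice of index $2$ in type $G_2$ and of index $3$ in type $B_3$. Hence $p$ divides this index.
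\end{proof}

Lemmas \ref{le:bilinear}--\ref{le:G2B3} prove the following result.

\begin{theorem}\label{th:prolongation}
Let $G$ be a connected closed subgroup of $\GL(V)$ that acts irreducibly on $V$. If $\Lie(G)^{(2)}\neq 0$, then one of the following holds:
\begin{enumerate}
\item[(i)] $G'=\SL(V)$ and $\dim V\geq 3$;
\item[(ii)] $G'=\SO(V)$ and $\dim V\geq 4$;
\item[(iii)] $p=3$, $G'=\Spin_7$, and $V$ is the spin module.
\end{enumerate}
\end{theorem}

The next section shows that case (iii) does occur.

\bigskip

\section{The Lie superalgebras $\frpsl_{2,2}$ and $\frg(S_{1,2},S_{1,2})$}

In this section $(\frs,V)$ is either $\frso_4$ with its natural module or $\frso_7$ with its spin module. We write $b$ for the invariant symmetric bilinear form on $V$, and $E$ for a two dimensional space with a nonzero alternating form $\langle.\vert.\rangle$. By Lemmas \ref{le:bilinear} and \ref{le:G2B3}, $\dim\frs^{(2)}\leq 1$.

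\begin{lemma}\label{le:small}
\begin{enumerate}
\item[(i)] Every extension $0\to V\to M\to V\to 0$ of $\frs$-modules splits.
\item[(ii)] $\Hom_\frs(S^2V,\frs)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\frh$ be the standard Cartan subalgebra of $\frs$. The weights of $V$ are $\pm\eps_1,\pm\eps_2$, or $\frac12(\pm\eps_1\pm\eps_2\pm\eps_3)$. They remain distinct on $\frh$. Also, if $d$ is a weight and $\alpha$ is a root, then $d+\alpha$ agrees on $\frh$ with a weight only if it is itself a weight.

(i) Decompose $M=\bigoplus M_d$ into generalized weight spaces. By the remarks above, $e=e_\alpha$ and $f=e_{-\alpha}$ satisfy $e^2=f^2=0$ on $M$. The relations of $\frsl_2$ then give $efe=e$ and $fef=f$. So $h_\alpha=ef-fe$ is a difference of orthogonal idempotents, and $\frh$ acts diagonally on $M$. Take $x\in M_\lambda$ outside the given submodule, where $\lambda$ is the highest weight. Then $x$ is a highest weight vector, and the submodule it generates meets $M_\lambda$ in $kx$. This submodule is a complement.

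(ii) Since $e_\alpha^2=0$ on $V$, the root subgroups act on $S^2V$ and on $\frs\subseteq\frgl(V)$ by $1+te_\alpha+\frac12t^2e_\alpha^2$. So an $\frs$-homomorphism $\psi:S^2V\to\frs$ commutes with the corresponding group. In particular $\psi(v_+v_-)\in\frh$. A representative of $-1$ in the Weyl group preserves $b$, so it fixes $v_+v_-$, and it acts on $\frh$ by $-1$. Hence $\psi(v_+v_-)=0$. As $v_+\otimes v_-$ generates $V\otimes V$, we get $\psi=0$.
\end{proof}

Consider a Lie superalgebra with even part $\frs$, odd part $V\otimes E$, and nonzero odd bracket. By Lemma \ref{le:small}(ii), this bracket has the form
\begin{equation}\label{eq:bracket}
[x\otimes a,y\otimes a']=\langle a\vert a'\rangle\,d_{x,y}
\end{equation}
for an alternating map $d:V\times V\to\frs$. The Jacobi identity gives $d_{x,y}(y)=0$. So $(x,y,z)\mapsto d_{x,y}(z)$ is a nonzero element of $\frs^{(2)}$, and there is at most one such superalgebra up to isomorphism. By \eqref{eq:bracket}, $\SL(E)$ acts on it by automorphisms.

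For $\frs=\frso_4$ this superalgebra is $\frpsl_{2,2}$. For $\frs=\frso_7$ and $p=3$, the entry $\frg(S_{1,2},S_{1,2})$ of the Supermagic Square is a simple Lie superalgebra with even part $\frso_7$, whose odd part is the sum of two spin modules \cite[Proposition 5.19]{CE} (see also \cite[\S 1]{EldModels}). So it is the superalgebra in question, and $\frs^{(2)}\neq 0$ in case (iii) of Theorem \ref{th:prolongation}.

\begin{proposition}\label{pr:small}
Let $\hat L$ be a Lie superalgebra, and let $u$ be a central element of $\hat L\subo$ with $\hat L\subo/ku=\frs$. Put $M=\hat L\subuno$. Assume that the kernel and the image of $\ad u$ on $M$ are the same subspace $K$, and that $M/K\cong V$ as an $\frs$-module. Then $\hat L\subo=\frs\oplus ku$, $M\cong V\otimes E$, and the bracket on $M$ has the form \eqref{eq:bracket}. In particular, $[M,M]\subseteq\frs$.
\end{proposition}
\begin{proof}
The space $M$ is free of rank $n\in\{4,8\}$ over $k[u]/(u^2)$, and $\hat L\subo$ acts linearly over this ring. The coefficient of $u$ in the trace is a character of $\hat L\subo$ with value $n\neq 0$ on $u$. Its kernel is a complement to $ku$, which we identify with $\frs$. By Lemma \ref{le:small}(i), $M=V\otimes E$, and $u$ acts as a nonzero nilpotent operator on $E$.

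The invariant bilinear forms on $V$ are the multiples of $b$. Together with Lemma \ref{le:small}(ii), this gives
\[
[x\otimes a,y\otimes a']=\langle a\vert a'\rangle\,d_{x,y}+b(x,y)\,q(a,a')\,u
\]
for a symmetric bilinear form $q$ on $E$. For $w=x\otimes a$ we get
\[
0=[[w,w],w]=b(x,x)\,q(a,a)\,x\otimes ua.
\]
So $q(a,a)=0$ whenever $ua\neq 0$, and hence $q=0$.
\end{proof}

\bigskip

\section{A recognition theorem}

In the next theorem no group is assumed to act on the superalgebra. A group acts only on one quotient of its odd part.

\begin{theorem}\label{th:recognition}
Let $L$ be a simple Lie superalgebra and $K$ a proper $L\subo$-submodule of $L\subuno$. Put $V=L\subuno/K$, and let $\frl_0$ be the image of $L\subo$ in $\frgl(V)$. Assume that:
\begin{enumerate}
\item[(a)] there is a connected closed subgroup $G$ of $\GL(V)$ that acts irreducibly on $V$, normalizes $\frl_0$, and satisfies $\frl_0\subseteq\Lie(G)$;
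\item[(b)] there is a nonzero even derivation $u$ of $L$ with $u(L\subuno)\subseteq K$.
\end{enumerate}
Then one of the following holds:
\begin{enumerate}
\item[(i)] $L$ is isomorphic to one of the superalgebras in \eqref{eq:list};
\item[(ii)] $L\cong\frpsl_{2,2}$, or $p=3$ and $L\cong\frg(S_{1,2},S_{1,2})$. In this case $u$ is not inner and $K$ is not stable under $\Aut(L)^\circ$.
\end{enumerate}
\end{theorem}
\begin{proof}
Identify $L$ with $\ad L$, and let $\hat L=L+ku$, a Lie superalgebra of derivations of $L$. Apply Lemma \ref{le:realization} to $\hat L$ and $K$. The kernel of $\hat L\to W(n)$ meets $L$ in a proper ideal. So it meets $L$ trivially, centralizes $L$, and is zero. Thus $L\subseteq\hat L$ are transitive subalgebras of $W(n)$.

Write $\gr L=\bigoplus\frl_j$ and $\gr\hat L=\bigoplus\hat\frl_j$. Then $\hat\frl_j=\frl_j$ for $j=0$ and for odd $j$. The element $u$ is even and acts trivially on $V$, so $u\in W^2$. Taking brackets with $V$ we obtain
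\[
0\neq\hat\frl_2\subseteq\frl_0^{(2)}\subseteq\Lie(G)^{(2)}.
\]
Therefore $G$ is one of the groups in Theorem \ref{th:prolongation}.

We will use the following observation twice. Let $\chi$ be a linear form on $\frl_0$ that vanishes on $[\frl_0,\frl_0]$ and on $[V,\frl_1]$. The form $\chi([x,y])$ on $L\subuno$ vanishes for $y\in K$. So it induces an $\frl_0$-invariant symmetric bilinear form $\beta_\chi$ on $V$. Since $L\subo=[L\subuno,L\subuno]$,
\begin{equation}\label{eq:beta}
\beta_\chi=0\quad\text{implies}\quad\chi=0.
\end{equation}

\smallskip

\noindent\emph{Case 1: $G'=\SL(V)$.} The subspace $\frl_0$ is $\SL(V)$-stable and does not consist of scalars, so it contains $\frsl(V)$. The derivation $Y=\xi_a\partial_b$, $a\neq b$, has square zero on $\Lambda$. So the corresponding root subgroup acts on $W(n)$ by $1+t\ad Y+\frac12t^2(\ad Y)^2$. It follows that each $\frl_j$ is $\SL(V)$-stable.

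We claim that $\xi X(\xi)\neq 0$ for some $X\in\frl_1$ and $\xi\in V^*$. Otherwise every $X\in\frl_1$ satisfies $X(y,z)\in ky+kz$. For $\varphi\in\hat\frl_2$ and linearly independent $x,y,z$, this gives
\[
\varphi(x,y,z)\in(ky+kz)\cap(kx+kz)\cap(kx+ky)=0,
\]
which contradicts $\hat\frl_2\neq 0$.

Choose the basis with $\xi=\xi_a$. For some $b\neq a$, the element
\[
(\ad\xi_a\partial_b)^2X=-2\,\xi_a\,\partial_b\bigl(X(\xi_a)\bigr)\,\partial_b
\]
of $\frl_1$ is nonzero. Up to a scalar it is conjugate to $\xi_1\xi_2\partial_3$ under $\SL(V)$. So $\frl_1$ contains all the $\xi_a\xi_b\partial_c$ with distinct indices, and $S_1\subseteq\frl_1$ by \eqref{eq:Sspan}. For distinct $a,b\in I$ and $c\notin I$,
\[
\bigl[\xi_b(\xi_a\partial_a-\xi_c\partial_c),\ \xi_{I\setminus\{b\}}\partial_c\bigr]=\pm 2\,\xi_I\partial_c.
\]
Induction on $|I|$ and \eqref{eq:Sspan} now give $S(n)\subseteq\gr L$.

Suppose that $\frl_1\neq S_1$. Then $\dv\frl_1=V^*$. If $\dv X=\xi_c$ and $c\notin I$, then $\dv[\xi_I\partial_c,X]=\xi_I$ by \eqref{eq:div}. So $\dv(\gr L)=\dv W(n)$, and $L=W(n)$.

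Suppose that $\frl_1=S_1$. Take $\chi$ to be the trace. There is no nonzero $\frsl(V)$-invariant symmetric bilinear form on $V$, so $\frl_0=\frsl(V)$ by \eqref{eq:beta}. By \eqref{eq:div}, $\frsl(V)^{(j)}=S_j$. Hence $\gr L=S(n)$, and $n\geq 4$ because $S_2\supseteq\hat\frl_2\neq 0$. Lemma \ref{le:forms}(i) and a comparison of dimensions show that $L$ is isomorphic to $S(n)$ or $\tilde S(n)$.

\smallskip

\noindent\emph{The orthogonal cases.} Now let $G'$ be $\SO(V)$ or $\Spin_7$, and put $\frs=\Lie(G')$. Then $\frl_0\subseteq\frs\oplus k1$. By Lemma \ref{le:bilinear}(ii), $[V,\frl_1]\subseteq\frs$ and $\hat\frl_2\subseteq\frs^{(2)}$. The double contractions of $\hat\frl_2$ give nonzero elements of $\frl_0\cap\frs$. If $n=4$, then $\hat\frl_2=\Lambda^4V^*$ and these elements span $\frs$. Otherwise $\frs$ is an irreducible $G'$-module. In both cases $\frs\subseteq\frl_0$.

If $\frl_0$ contained the identity, it would have no nonzero invariant bilinear form on $V$. This would contradict \eqref{eq:beta} for the projection $\chi$ onto $k1$. So $\frl_0=\frs$.

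\smallskip

\noindent\emph{Case 2: $G'=\SO(V)$ and $n\geq 5$.} By Lemma \ref{le:forms}(ii) we may assume that $L\subseteq\tilde H(n)$. Since $L$ is perfect, $L\subseteq H(n)$. The space $\hat\frl_2$ is a nonzero $\frso(V)$-submodule of $\Lambda^4V^*$.

Put $D_{ab}=\xi_a\partial_b-\xi_b\partial_a$. The operator $D_{ab}^2$ is $-1$ on the monomials that contain exactly one of $\xi_a,\xi_b$, and $0$ on the others. These operators separate $\xi_I$ from $\xi_J$ unless $J$ is $I$ or its complement. So $\hat\frl_2$ contains an element $\xi_I+c\,\xi_J$ with $I\cap J=\emptyset$. Applying $\partial_a$ with $a\in I$, we find a monomial in $\frl_1$. Applying the $D_{ab}$, we get $\frl_1=\Lambda^3V^*$.

For distinct $a,b,c\notin J$ we have $\{\xi_a\xi_b\xi_c,\xi_c\xi_J\}=\pm\xi_a\xi_b\xi_J$. By induction, $\gr L$ contains all the monomials of degree less than $n$. Hence $L=H(n)$.

\smallskip

\noindent\emph{Case 3: $G'=\SO_4$ or $G'=\Spin_7$.} By Lemmas \ref{le:bilinear} and \ref{le:G2B3}, $\hat\frl_2$ is spanned by an invariant element $\varphi$, $\dim\frl_1\leq n$, and $\hat\frl_j=0$ for $j\geq 3$. The map $x\mapsto[\varphi,x]$ is a nonzero homomorphism of $\frs$-modules $V\to\frl_1$, so it is bijective.

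Thus $\hat L^2=ku$, the element $u$ is central in $\hat L\subo$, and $K$ is both the kernel and the image of $u$ on $L\subuno$. Proposition \ref{pr:small} applies. It gives $L\subo=[L\subuno,L\subuno]=\frs$ and $L\subuno=V\otimes E$. So $u\notin L$, and by \S 3 the superalgebra $L$ is $\frpsl_{2,2}$ or $\frg(S_{1,2},S_{1,2})$. The subspace $K=V\otimes uE$ is not stable under $\SL(E)\subseteq\Aut(L)^\circ$.
\end{proof}

\bigskip

\section{Algebraic simple Lie superalgebras}

We can now prove the theorem stated in the Introduction.

\begin{theorem}\label{th:main}
Let $L$ be an algebraic simple Lie superalgebra. Then $\Aut(L)^\circ$ fails to be reductive if and only if $L$ is isomorphic to one of the superalgebras in \eqref{eq:list}.
\end{theorem}
\begin{proof}
One implication is Proposition \ref{pr:cartan}. For the other, suppose that the unipotent radical $U$ of $\tilde G=\Aut(L)^\circ$ is nontrivial. Since $L$ is algebraic, every $\tilde G$-submodule of $L$ is an $L\subo$-submodule.

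If $L\subuno=0$, the fixed points of $U$ form a nonzero proper ideal of $L$, which is impossible. So we may choose a maximal proper $\tilde G$-submodule $K$ of $L\subuno$. The image $G$ of $\tilde G$ in $\GL(L\subuno/K)$ satisfies condition (a) of Theorem \ref{th:recognition}. The group $U$ acts trivially on the irreducible module $L\subuno/K$, so any nonzero $u\in\Lie(U)$ satisfies condition (b). Alternative (ii) of that theorem is excluded because $K$ is $\tilde G$-stable.
\end{proof}

An affine algebraic supergroup is \emph{smooth} if its even part is. Composition factors below refer to series of subalgebras in which each term is an ideal of the preceding one.

\begin{corollary}\label{co:supergroups}
The nonabelian composition factors of the Lie superalgebras of smooth affine algebraic supergroups are exactly the algebraic simple Lie superalgebras. Each of them either has a reductive automorphism group or appears in \eqref{eq:list}.
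\end{corollary}
\begin{proof}
Let $\frg$ be the Lie superalgebra of such a supergroup, and let $G$ be the identity component of the even part of the supergroup. Let $I$ be a nonzero $G$-stable subalgebra of $\frg$. If $I$ is not perfect, then $[I,I]$ is a smaller $G$-stable ideal of $I$ with abelian quotient. If $I$ is perfect, its quotients by maximal ideals are simple and nonabelian. So it has finitely many maximal ideals, and the connected group $G$ fixes each of them.

Hence $\frg$ has a $G$-stable series whose factors $I/J$ are abelian or simple. For a simple factor, the differential of $G\to\Aut(I/J)^\circ$ sends $x\in I\subo$ to the inner derivation given by $x+J$. So $I/J$ is algebraic. By the Jordan--H\"older theorem, every nonabelian composition factor arises in this way.

Conversely, if $L$ is algebraic, then $(\Aut(L)^\circ,L\subuno)$ is a Harish-Chandra pair. By the equivalence between these pairs and affine algebraic supergroups \cite{Masuoka}, there is a smooth supergroup with Lie superalgebra $\Lie(\Aut(L)^\circ)\oplus L\subuno$. This contains $L$ as an ideal. The last assertion is Theorem \ref{th:main}.
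\end{proof}

\begin{corollary}\label{co:restricted}
Let $p>2$, and let $L$ be a simple restricted Lie superalgebra. Assume that $L\subo$ has a nonzero $p$-nilpotent restricted ideal $N$ such that $L\subo/N$ is isomorphic, as a restricted Lie algebra, to the Lie algebra of a connected reductive group $H$. Then $L$ appears in \eqref{eq:list}. In particular, this is so if $L\subo$ is the restricted Lie algebra of a nonreductive connected algebraic group.
\end{corollary}
\begin{proof}
Since $N$ is a nonzero nilpotent ideal of $L\subo$, we have $L\subuno\neq 0$. Let $V=L\subuno/K$ be an irreducible quotient of the $L\subo$-module $L\subuno$. Then $N$ acts trivially on $V$, so $V$ is an irreducible restricted $\Lie(H)$-module.

Write $H$ as the quotient, by a central torus, of a connected reductive group $\tilde H$ with simply connected derived group. Then $\Lie(\tilde H)\to\Lie(H)$ is onto. Every irreducible restricted $\Lie(\tilde H)$-module extends to $\tilde H$ \cite[II.3.15]{Jantzen}. The image of $\tilde H$ in $\GL(V)$ satisfies condition (a) of Theorem \ref{th:recognition}. Any nonzero element of $\ad N$ satisfies condition (b), and it is inner, so alternative (ii) does not occur.

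For the last assertion, take $N$ to be the Lie algebra of the unipotent radical.
\end{proof}

\begin{remark}
For $p=0$, Theorem \ref{th:main} gives another proof of the second half of Kac's classification. For $p>0$ some hypothesis of algebraicity is needed, as is shown by the modular Lie superalgebras of Cartan type with even indeterminates \cite{Leites}.
\end{remark}

\bigskip

\begin{thebibliography}{BGL09}

\bibitem[Bla69]{Blattner}
Robert J. Blattner, \emph{Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. \textbf{144} (1969), 457--474.

\bibitem[BGL09]{BGL}
Sofiane Bouarroudj, Pavel Grozman and Dimitry Leites, \emph{Classification of finite dimensional modular Lie superalgebras with indecomposable Cartan matrix}, SIGMA \textbf{5} (2009), 060.

\bibitem[BZ25]{BZ}
Sofiane Bouarroudj and Alexandr N. Zubkov, \emph{Almost-simple algebraic supergroups}, arXiv:2511.16293.

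\bibitem[Bou02]{Bourbaki}
Nicolas Bourbaki, \emph{Lie groups and Lie algebras. Chapters 4--6}, Springer-Verlag, Berlin, 2002.

\bibitem[CE07]{CE}
Isabel Cunha and Alberto Elduque, \emph{An extended Freudenthal Magic Square in characteristic 3}, J.~Algebra \textbf{317} (2007), 471--509.

\bibitem[Eld07]{EldModular}
Alberto Elduque, \emph{Some new simple modular Lie superalgebras}, Pacific J. Math. \textbf{231} (2007), 337--359.

\bibitem[Eld09]{EldModels}
Alberto Elduque, \emph{Models of some simple modular Lie superalgebras}, Pacific J. Math. \textbf{240} (2009), 49--83.

\bibitem[Gal09]{Galaev}
Anton S. Galaev, \emph{Irreducible complex skew-Berger algebras}, Differential Geom. Appl. \textbf{27} (2009), 743--754.

\bibitem[Gav14]{Gavarini}
Fabio Gavarini, \emph{Algebraic supergroups of Cartan type}, Forum Math. \textbf{26} (2014), 1473--1564; erratum, \textbf{28} (2016), 1005--1009.

\bibitem[Jan03]{Jantzen}
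Jens Carsten Jantzen, \emph{Representations of algebraic groups}, second edition, American Mathematical Society, Providence, RI, 2003.

\bibitem[Kac77]{Kac}
Victor G. Kac, \emph{Lie superalgebras}, Advances in Math. \textbf{26} (1977), 8--96.

\bibitem[Lei07]{Leites}
Dimitry Leites, \emph{Towards classification of simple finite dimensional modular Lie superalgebras}, arXiv:0710.5638.

\bibitem[Mas12]{Masuoka}
Akira Masuoka, \emph{Harish-Chandra pairs for algebraic affine supergroup schemes over an arbitrary field}, Transform. Groups \textbf{17} (2012), 1085--1121.

\bibitem[MS99]{MS}
Sergei Merkulov and Lorenz Schwachh\"ofer, \emph{Classification of irreducible holonomies of torsion-free affine connections}, Ann. of Math. \textbf{150} (1999), 77--149.

\bibitem[Ste63]{Steinberg}
Robert Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. \textbf{22} (1963), 33--56.

\bibitem[Zak93]{Zak}
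Fyodor L. Zak, \emph{Tangents and secants of algebraic varieties}, American Mathematical Society, Providence, RI, 1993.

\bibitem[Zub26]{Zubkov}
Alexandr N. Zubkov, \emph{Quasi-reductive supergroups with small even parts}, arXiv:2602.14597.

\end{thebibliography}

\end{document}
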